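\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Shortcuts and small hyperbolicity constants]{Shortcuts and small hyperbolicity constants for arc graphs and curve graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We prove that the curve graphs of all but finitely many compact oriented surfaces are $4$--hyperbolic. We also show that every connected curve graph is $12$--hyperbolic and that every arc graph is $5$--hyperbolic. In each case, a geodesic staying far from a surgery between its endpoints is shown to admit a shortcut.
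\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact connected oriented surface. Its \emph{curve graph} $\C(S)$ has a vertex for each homotopy class of essential simple closed curves, and an edge of length $1$ for any two classes with disjoint representatives. Masur and Minsky \cite{MM} discovered that this graph is Gromov hyperbolic, and Hensel, Przytycki and Webb \cite{HPW} showed that it is $17$--hyperbolic whenever it is connected. We lower this constant for every surface, and bring it down to $4$ outside a finite set of surfaces:

\begin{theorem}
\label{thm:curve}
Suppose that $\C(S)$ is nonempty and connected.
\begin{enumerate}[(i)]
\item If $|\chi(S)|$ is sufficiently large, then $\C(S)$ is $4$--hyperbolic.
\item $\C(S)$ is $11$--hyperbolic, unless $S$ is the five holed sphere or the torus with two or three holes. In these three cases it is $12$--hyperbolic.
\end{enumerate}
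\end{theorem}

Our conventions are those of \cite{HPW}. A \emph{$k$--centre} of a triangle of geodesic edge-paths is a vertex within distance $k$ of all three sides, and a connected graph is \emph{$k$--hyperbolic} if every such triangle has a $k$--centre.

That some constant works for all $S$ was proved independently by Aougab \cite{A}, Bowditch \cite{Bow2}, Clay, Rafi and Schleimer \cite{CRS}, and in \cite{HPW}. Przytycki and Sisto \cite{PS} gave a further proof for closed surfaces using bicorn curves. With bicorns, Katayama and Kuno \cite{KK} recently obtained the constant $15$ for closed surfaces. To our knowledge $15$ and $17$ were the best constants available, even for large genus. Theorem~\ref{thm:curve} does not determine the optimal constant, and we prove no lower bound. The threshold in~(i) is effective but enormous: $|\chi(S)|\geq 2^{2^{200}}$ will do.

We start from Hatcher's surgery \cite{Hat}, in the form of the unicorn arcs of \cite{HPW} (Section~\ref{sec:unicorn}). In \cite{HPW} and \cite{KK} the distance from a surgery to a geodesic is bounded by comparing it with its own logarithm. We instead surger towards both ends of the geodesic, and show that if the distance is large, this produces a shorter path. The argument is simplest for arcs (Section~\ref{sec:arc}). For curves a surgery may cost distance $2$, which gives part~(ii) (Section~\ref{sec:curve}). For part~(i) we replace bicorns by pairs of subarcs with many crossings, for which a surgery costs only $1$. The last unit is gained by showing that two disjoint curves far from such a pair run parallel across it for a long time (Sections~\ref{sec:pairs} and~\ref{sec:large}). For the \emph{arc graph} $\A(S)$, defined in the same way as $\C(S)$ using essential arcs, we obtain:

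\begin{theorem}
\label{thm:arc}
$\A(S)$ is $5$--hyperbolic.
\end{theorem}

Hyperbolicity of $\A(S)$ is due to Masur and Schleimer \cite{MS}. The previous constant was $7$ \cite{HPW}.

\section{Preliminaries}

We regard the boundary components of $S$ as punctures and put $n=-\chi(S)$. \emph{Curves} and \emph{arcs} are simple and essential, and arcs run between punctures. We write $|\cdot,\cdot|$ for the distance in the graph under discussion.

The finitely many arcs and curves occurring in an argument are realised as geodesics of a complete hyperbolic metric of finite area, and then perturbed slightly so that no three share a point. In particular they are pairwise in minimal position, and form no bigons. An arc occurring twice is realised by disjoint parallel copies.

\begin{rem}
\label{rem:closed}
Let $S$ be closed of genus $\geq 2$, and let $S'$ be $S$ with one puncture. There are $1$--Lipschitz maps $\C(S)\to\C(S')\to\C(S)$ whose composition is the identity (see the end of \cite[\S5]{HPW}). The first takes geodesic triangles to geodesic triangles, and the second takes their $k$--centres back to $k$--centres. Hence we assume from now on that $S$ has a puncture. When discussing $\C(S)$ we assume that it is nonempty and connected. Then $n\geq2$, and $n\geq 3$ if $S$ has at least three punctures.
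\end{rem}

\begin{rem}
\label{rem:fill}
We use two standard facts. First, a connected subsurface containing no curve lies in a disc with at most one puncture, so its fundamental group has cyclic image in $\pi_1(S)$. Second, if $Y$ is a connected union of curves and compact subarcs of curves, with fewer than $n$ crossings, then some curve is disjoint from $Y$. Indeed, $\chi(Y)>\chi(S)$, so a component of $S-Y$ has negative Euler characteristic.
\end{rem}

\section{Unicorn arcs}
\label{sec:unicorn}

Each arc comes with a chosen end, from which its \emph{initial} subarcs start.

\begin{defin}[\cite{HPW}]
A \emph{unicorn arc obtained from} arcs $a,b$ is an embedded arc $c=s\cup t$, where $s\subset a$ and $t\subset b$ are initial subarcs ending at a common point. It is essential, by minimal position. We also allow $c=a$ and $c=b$, with $t$ or $s$ empty.

Let $e$ be a third arc meeting $c$, and let $e'$ be its initial subarc up to the first point of $c$. We say that $e$ \emph{hits} $s$ or $t$, according to where that point lies. The \emph{surgery of $c$ along $e$} is the arc $c_e$ formed by $e'$ and an initial subarc of $s$ or $t$, respectively. If $e$ is disjoint from $c$, we put $c_e=e$.
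\end{defin}

Thus $c_e$ is a unicorn arc obtained from $a,e$ or from $e,b$, and it can be homotoped off $c$. This is \cite[Lem~3.3]{HPW}. Our shortcuts will have two halves, joined using the following observation.

\begin{lemma}
\label{lem:junction}
Suppose that $e$ hits $s$ and $f$ hits $t$. If $e'$ and $f'$ are disjoint, then so are $c_e$ and $c_f$. Otherwise, some unicorn arc obtained from $e,f$ is disjoint from $c$.
\end{lemma}

\begin{proof}
The parts of $s$ and $t$ used by $c_e$ and $c_f$ are disjoint, and the interiors of $e',f'$ avoid $c$. This gives the first assertion. For the second, take the unicorn arc determined by the first point of $e'$ that lies on $f'$.
\end{proof}

We find centres with the following result.

\begin{lemma}[{\cite[Lem~3.4]{HPW}}]
\label{lem:three}
For any arcs $a,b,d$ there are unicorn arcs obtained from $a,b$, from $a,d$ and from $d,b$ that are pairwise disjoint up to homotopy.
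\end{lemma}

\section{Arc graphs are $5$--hyperbolic}
\label{sec:arc}

The next proposition is \cite[Prop~4.2]{HPW} with $6$ replaced by $4$.

\begin{prop}
\label{prop:arc}
Let $\G=(a_0,\ldots,a_m)$ be a geodesic in $\A(S)$. Every unicorn arc $c$ obtained from $a_0,a_m$ satisfies $|c,\G|\leq4$.
\end{prop}

\begin{proof}
Say that a unicorn arc obtained from $a_i,a_j$ has \emph{type} $[i,j]$. For $i<k<j$, its surgery along $a_k$ has type $[i,k]$ or $[k,j]$. An arc of type $[i,i+1]$ lies on $\G$, and one of type $[i,i+2]$ is disjoint from $a_{i+1}$. Hence
\begin{equation}
\label{eq:near}
\text{an arc of type $[i,j]$ with $j-i\leq4$ is within $2$ of $\G$.}
\end{equation}
Moreover,
\begin{equation}
\label{eq:home}
\text{an arc of type $[0,q]$ is within $q+1$ of $a_0$.}
\end{equation}
This is clear for $q\leq2$. For $q\geq3$, surger along $a_{q-2}$. The result is either disjoint from $a_{q-1}$, or has type $[0,q-2]$, in which case we use induction.

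Suppose that $c=s\cup t$ satisfies $|c,\G|\geq5$. Then $a_1,\ldots,a_{m-1}$ all meet $c$, with $a_1$ hitting $t$ and $a_{m-1}$ hitting $s$. Choose $p$ such that $a_{p-1}$ hits $t$ and $a_p$ hits $s$. The surgeries $c_L$ along $a_p$ and $c_R$ along $a_{p-1}$ have types $[0,p]$ and $[p-1,m]$. They are disjoint by Lemma~\ref{lem:junction}, and both are at distance $\geq4$ from $\G$.

By \eqref{eq:near} we have $p>4$, and the surgery of $c_L$ along $a_{p-4}$ cannot have type $[p-4,p]$. So it has type $[0,p-4]$, and \eqref{eq:home} gives $|c_L,a_0|\leq p-2$. Symmetrically, $|c_R,a_m|\leq m-p-1$. Thus $|a_0,a_m|\leq m-2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
Apply Lemma~\ref{lem:three} to the corners of a geodesic triangle. By Proposition~\ref{prop:arc}, any one of the three resulting arcs is a $5$--centre.
\end{proof}

\section{Curve graphs are $12$--hyperbolic}
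\label{sec:curve}

From now on distances are taken in $\C(S)$. Fix a puncture, and call an arc with both ends at it a \emph{loop}. For a loop $c$, let $r(c)$ be an essential boundary curve of a regular neighbourhood of the union of $c$ and that puncture. It runs once alongside $c$. Disjoint loops $c,c'$ satisfy $|r(c),r(c')|\leq2$ by \cite[Rem~5.1]{HPW}, which follows \cite[Lem~2.2]{MM2}. We abbreviate $|r(c),\cdot|$ to $|c,\cdot|$.

\begin{defin}
Let $\G=(x_0,\ldots,x_m)$ be a geodesic in $\C(S)$. For $i\leq j$, a loop has \emph{type} $[i,j]$ if it is a unicorn arc obtained from a loop disjoint from $x_i$ and a loop disjoint from $x_j$.
\end{defin}

For $0\leq k<m$ choose a loop $e_k$ disjoint from $x_k\cup x_{k+1}$: go from the puncture to the first of these curves that we meet, around it, and back. If $i\leq k<j$, then surgery along $e_k$ turns a loop of type $[i,j]$ into one of type $[i,k]$ or $[k+1,j]$, and moves $r(c)$ by at most $2$.

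\begin{prop}
\label{prop:loop}
Every loop $c$ of type $[0,m]$ satisfies $|c,\G|\leq10$.
\end{prop}

We first need the analogues of \eqref{eq:near} and \eqref{eq:home}.

\begin{lemma}
\label{lem:loop}
Let $c$ have type $[i,j]$.
\begin{enumerate}[(i)]
\item If $i=j$, then $|c,x_i|\leq1$.
\item If $j-i<2^k$ with $k\geq1$, then $|c,x_l|\leq2k$ for some $i\leq l\leq j$.
\item If $i=0$, then $|c,x_0|\leq j+4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. In (ii), one surgery halves the number of indices in $[i,j]$, so it suffices to treat $j=i+1$. Write $c=s\cup t$, with $s$ disjoint from $x=x_i$ and $t$ disjoint from $y=x_{i+1}$. We are done if some curve avoids $c\cup x$ or $c\cup y$. Otherwise $s$ and $t$ are nonempty, $y$ crosses $s$, and each component of $S-(c\cup y)$ is a disc with at most one puncture.

Let $R$ be the component of $S-(s\cup y)$ containing $x$. Cutting $R$ along $t$ gives one or two such discs. So $R$ is either an annulus with at most one puncture, whose two sides are joined by $t$, or a disc with two punctures, which are separated by $t$. In the first case $x$ can be isotoped within $R$ to cross $c$ once. In the second it can be isotoped to cross $c$ twice, and $S$ has at least three punctures. In both cases $x$ crosses $r(c)$ fewer than $n$ times, so $|c,x|\leq2$ by Remark~\ref{rem:fill}.

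Part (iii) follows from (ii) if $j\leq1$. For $j\geq2$, surger along $e_{j-2}$. If the result has type $[j-1,j]$, then (ii) gives $|c,x_0|\leq2+2+j$. If it has type $[0,j-2]$, we use induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loop}]
Suppose that $c=s\cup t$ satisfies $|c,\G|\geq11$. By Lemma~\ref{lem:loop}(i), no loop of type $[k,k]$ can be homotoped off $c$. Hence all the $e_k$ meet $c$, with $e_0$ hitting $t$ and $e_{m-1}$ hitting $s$. Choose $p$ such that $e_{p-1}$ hits $t$ and $e_p$ hits $s$. The surgeries $c_L$ along $e_p$ and $c_R$ along $e_{p-1}$ have types $[0,p]$ and $[p,m]$. Unicorn arcs obtained from $e_{p-1},e_p$ have type $[p,p]$, so $c_L$ and $c_R$ are disjoint by Lemma~\ref{lem:junction}.

We have $|c_L,\G|\geq9$. By Lemma~\ref{lem:loop}(ii), $p\geq16$, and the surgery of $c_L$ along $e_{p-8}$ cannot have type $[p-7,p]$. So it has type $[0,p-8]$, and Lemma~\ref{lem:loop}(iii) gives $|c_L,x_0|\leq p-2$. Symmetrically, $|c_R,x_m|\leq m-p-2$. Thus $|x_0,x_m|\leq m-2$, a contradiction.
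\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}(ii)]
Given a geodesic triangle, choose for each corner a loop disjoint from it, and apply Lemma~\ref{lem:three} to these loops. We obtain disjoint loops $c_1,c_2,c_3$. By Proposition~\ref{prop:loop}, the curves $r(c_i)$ are within $10$ of the respective sides. Hence $r(c_1)$ is a $12$--centre, and any curve avoiding $c_1\cup c_2\cup c_3$ is an $11$--centre.

If there is no such curve, then the three loops cut $S$ into discs with at most one puncture. There are $4-2g$ of these discs, where $g$ is the genus. So either $g=0$ and $S$ has at most five punctures, or $g=1$ and it has at most three.
\end{proof}

\section{Pairs of segments}
\label{sec:pairs}

The following objects are a version, with many crossings, of the bicorns of \cite{PS}.

\begin{defin}
A \emph{segment} of a curve is a compact subarc whose endpoints lie on none of the other curves considered. A \emph{pair of size $K$} is a union $X=s\cup t$ of segments of two different curves that cross exactly $K\geq1$ times. The \emph{word} of a segment of a third curve is the sequence of letters $s,t$ recording its successive crossings with $X$.

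Let $\C(X)$ be the set of vertices of $\C(S)$ represented in a regular neighbourhood of $X$. We abbreviate $|\C(X),\cdot|$ to $|X,\cdot|$. Let $F(X)$ be the union of that neighbourhood with all complementary unpunctured discs. The curves in $F(X)$ represent exactly $\C(X)$. If $\C(X)\neq\emptyset$, then $F(X)$ is $\pi_1$--injective, and the \emph{rank} of $X$ is the rank of the free group $\pi_1(F(X))$.
\end{defin}

A curve disjoint from $X$ is within $1$ of every element of $\C(X)$. In particular, $\C(X)$ has diameter $\leq2$ if $K<n$. By shortening a segment we can reduce the size to any smaller value, and this can only shrink $\C(X)$.

\begin{lemma}
\label{lem:few}
Let $X=s\cup t$ be a pair of size $K$.
\begin{enumerate}[(i)]
\item If $K\geq3$, then $\C(X)\neq\emptyset$.
\item If a closed set $Y$ avoids $s\cap t$ and meets $X$ in at most $k$ points, where $K>2(k+1)^2$, then some curve in $\C(X)$ is disjoint from $Y$.
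\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise $X$ lies in a disc with at most one puncture, so it lifts to the cover $\mathbb{H}^2/\langle z\mapsto z+1\rangle$ associated with a cusp. In $\mathbb{H}^2$, a lift of a simple closed geodesic is a semicircle disjoint from its integer translates. One such semicircle crosses at most two translates of another, at most one for each of its endpoints. Hence $K\leq2$.

(ii) The set $Y$ cuts each of $s,t$ into at most $k+1$ pieces. Some piece of $s$ crosses some piece of $t$ at least three times, and we apply (i).
\end{proof}

The next lemma is the reason why a surgery costs only $1$.

\begin{lemma}
\label{lem:avoid}
Let $X=s\cup t$ have rank $r$, and let $y$ be a segment of a third curve crossing $X$ exactly $k$ times. If $r>4k+4$, then some curve in $\C(X)$ is disjoint from $s\cup y$.
\end{lemma}

\begin{proof}
Let $N$ be a thin regular neighbourhood of $X$, so that $y\cap N$ consists of $k$ arcs, each crossing $X$ once. Extend $s$ to a properly embedded arc of $N$. These $k+1$ arcs form a forest with $2k+2$ leaves, all on $\partial N$. A regular neighbourhood of the forest is a union of discs, glued along $2k+2$ arcs to at most $2k+2$ complementary pieces of $N$. So $\pi_1(N)$ is generated by conjugates of the fundamental groups of the pieces, one for each piece, and at most $2k+2$ further elements. If no piece contained a curve, each of these groups would have cyclic image in $\pi_1(S)$, and we would have $r\leq4k+4$.
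\end{proof}

We now show that two disjoint curves either run parallel across a pair, or one of them avoids a curve with few crossings. Put $\rho=\lceil\log_2 4n\rceil$.

\begin{lemma}
\label{lem:parallel}
Let $X=s\cup t$ be a pair of size $K\leq n-4$, and let $\ell\geq1$ be an integer. Let $x,y$ be disjoint non-homotopic curves, different from the two curves containing $s$ and $t$. Then either
\begin{enumerate}[(i)]
\item there are segments of $x$ and of $y$ with the same word of length $\ell$, or
\item some curve disjoint from $x$ or from $y$ crosses $X$ at most $100\rho\ell$ times.
\end{enumerate}
\end{lemma}

The proof uses a variant of Aougab's short cycle argument \cite[Prop~3.1]{A}.

\begin{sublemma}
\label{sub:cycle}
Let $\Gamma\subset S$ be a finite graph whose components are $\pi_1$--injective and are not trees. Suppose that $-n\leq\chi(\Gamma)\leq-n/2$, and that $\Gamma$ crosses $X$ at most $N$ times, away from the vertices of both. Then a regular neighbourhood of $\Gamma$ contains a curve crossing $X$ at most $12\rho N/n$ times.
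\end{sublemma}

\begin{proof}
\emph{Simplify} $\Gamma$ by removing hanging trees and circle components, and forgetting vertices of valence $2$. This preserves $\chi$. As long as some edge crosses $X$ more than $w=2N/n$ times, delete it and simplify again. A deletion creates no tree component and raises $\chi$ by $1$, and there are fewer than $n/2$ deletions. We end with a nonempty graph with all valences $\geq3$ and at most $2n$ vertices, in which each edge crosses $X$ at most $w$ times.

At least $3\cdot2^{\rho-1}\geq6n$ reduced edge-paths of length $\rho$ start at a given vertex, so three of them end at the same vertex. In a graph of rank $\leq1$ at most two reduced paths have given length and endpoints. Hence the union of our three paths contains a connected subgraph of rank $2$, with at most $3\rho$ edges. Its regular neighbourhood is a $\pi_1$--injective pair of pants or one holed torus. In the first case a boundary component is essential in $S$, and in the second an embedded cycle is. This curve follows each edge at most twice, so it crosses $X$ at most $6\rho w$ times.
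\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:parallel}]
Let $S^\circ$ be $S$ with small open discs removed around the $K$ crossings and the four endpoints of $X$. Let $\Sigma$ be $S^\circ$ cut along $x\cup y$. Then $\chi(\Sigma)\geq-2n$, and every component of $\Sigma$ has negative Euler characteristic. The pair $X$ appears in $\Sigma$ as a system of disjoint arcs, which we call \emph{gaps}. A gap is \emph{mixed} if it joins $x$ to $y$. Mixed gaps are essential in $\Sigma$, so they fall into at most $6n$ isotopy classes.

Suppose that one class contains $\ell$ gaps. They lie in a rectangle of $\Sigma$ bounded by two gaps, a subarc of $x$ and a subarc of $y$. Since there are no bigons, every gap in the rectangle joins these two subarcs. This gives (i).

Otherwise there are at most $6n\ell$ mixed gaps. Take a thin regular neighbourhood in $S$ of the union of $x$ and all gaps with both ends on $x$, and add all complementary unpunctured discs. Call the result $A$, and let $B$ be the closure of its complement. Then $x\subset A$ and $y\subset B$, and all components of $A$ and $B$ are $\pi_1$--injective and are not discs. As $\chi(A)+\chi(B)=-n$, one of the two, call it $Z$, satisfies $-n\leq\chi(Z)\leq-n/2$.

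Each point of $\partial A\cap X$ lies on its own gap with exactly one end on $x$. That gap is mixed or ends on a removed disc, and at most $4K+4\leq4n$ gap ends lie on removed discs. Hence $X\cap Z\cap S^\circ$ consists of at most $(6n\ell+4n+4n)/2\leq7n\ell$ disjoint arcs. The surface $Z\cap S^\circ$ has a spine crossing each of these arcs once. Deleting one edge for each disc that we put back, we obtain a spine $\Gamma$ of $Z$. By Sublemma~\ref{sub:cycle}, some curve in $Z$ crosses $X$ at most $84\rho\ell$ times. It avoids $x$ or $y$, which gives (ii).
\end{proof}

Finally we need a substitute for Lemma~\ref{lem:three}. It balances three curves against each other, much as weights do in Bowditch's construction of centres \cite{Bow}.

\begin{lemma}
\label{lem:centre}
Let $a,b,d$ be curves, any two of which cross more than $2K$ times, where $K\geq1$. There is a connected union $Y$ of curves and segments, with at most $3K+1$ crossings, that has the following property. For any two of $a,b,d$, it contains either one of these two curves, or a pair of size $K$ formed by their segments.
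\end{lemma}

\begin{proof}
Orient the three curves and choose base points away from the crossings. We consider segments $s_a,s_b,s_d$ starting at the base points. Call such a segment \emph{full} if it contains all crossings of its curve with the other two, and \emph{trivial} if it contains none.

Start with $s_b$ full and $s_d$ trivial, and repeat the following move until $s_b$ is trivial and $s_d$ is full. If $\#(s_b\cap s_d)\leq K$ and $s_d$ is not full, extend $s_d$ past one more crossing of $d$ with $a\cup b$. Otherwise, retract $s_b$ past one crossing of $b$ with $a\cup d$. At every stage $\#(s_b\cap s_d)\leq K+1$, and $\#(s_b\cap s_d)\geq K$ unless $s_b$ or $s_d$ is full.

At each stage let $s_a$ cross $s_b\cup s_d$ exactly $2K$ times, or be full if this is impossible. A move changes $a\cap(s_b\cup s_d)$ by at most one point, so it changes $\#(s_a\cap s_b)$ by at most one. This number starts at $2K$ and ends at $0$, so at some stage it equals $K$. At that stage $\#(s_a\cap s_d)\leq K$, with equality unless $s_a$ is full. These bounds show that at most one segment is full, and hence that $s_a\cup s_b\cup s_d$ is connected. Let $Y$ be this union, with the full segment, if there is one, closed up to the whole curve.
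\end{proof}

\section{Almost all curve graphs are $4$--hyperbolic}
\label{sec:large}

Put $K_0=100\rho$ and $K_{j+1}=K_j^{256}$. Since $K_{23}$ is a fixed power of $100\lceil\log_24n\rceil$, we have $n>4K_{23}$ for all large $n$, for example for $n\geq2^{2^{200}}$. We assume this inequality throughout the section.

\begin{defin}
A pair $X=s\cup t$ \emph{spans} a geodesic $(x_0,\ldots,x_m)$ in $\C(S)$ if $s\subset x_0$ and $t\subset x_m$. It has \emph{level $j$} if its size is $K_j$.
\end{defin}

\begin{prop}
\label{prop:main}
If a pair $X$ of level $23$ spans a geodesic $\G$, then $|X,\G|\leq3$.
\end{prop}

We prepare the proof with four lemmas, each of which also applies to the reversed geodesic. We repeatedly use that a pair formed by segments of $x_{q-2}$ and $x_q$ is disjoint from $x_{q-1}$.

\begin{lemma}
\label{lem:home}
If a pair $X=s\cup t$ of size $\geq3$ spans $(x_0,\ldots,x_q)$, then $|X,x_0|\leq q+2$.
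\end{lemma}

\begin{proof}
We may assume that the size is $3$. We have $q\geq2$, and the case $q=2$ is clear. Let $q\geq3$. If $x_{q-2}$ crosses $X$ at most four times, then $|X,x_{q-2}|\leq2$ by Remark~\ref{rem:fill}, and we are done. Otherwise, take a segment $y$ of $x_{q-2}$ crossing $X$ exactly five times. Some curve avoids $X\cup y$, so $\C(X)$ is within $2$ of every curve in $\C(s\cup y)$ or $\C(y\cup t)$. If $y$ crosses $t$ at least three times, this gives $|X,x_{q-1}|\leq3$, as required. Otherwise it crosses $s$ at least three times, and we apply induction to $s\cup y$.
\end{proof}

To apply Lemma~\ref{lem:avoid}, we need pairs of large size to have large rank. The following statement is in the spirit of the bounded geodesic image theorem \cite{MM2}.

\begin{lemma}
\label{lem:rank}
Let $X=s\cup t$ be a pair of size $3\leq K<n$ and rank $r$ spanning $\G=(x_0,\ldots,x_m)$. If $|X,\G|\geq2$, then $K<(18r)^{64}$.
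\end{lemma}

\begin{proof}
Suppose that $K\geq(18r)^{64}$, and let $F=F(X)$. Put $M_0=3$ and $M_{i+1}=(10rM_i)^2$. Then $M_5\leq(300r^2)^{32}\leq K$. We first prove the following claim. \emph{If $X'\subset F$ is a pair of size $\geq M_{i+1}$, and $x_k$ is different from the two curves forming $X'$, then some segment of $x_k$ in $F$ crosses one of the two segments of $X'$ at least $M_i$ times.}

Since $x_k\notin\C(X)$, the set $x_k\cap F$ is a union of arcs. Those that are essential in $F$ fall into at most $3r$ isotopy classes, and we choose one arc from each. Suppose that each chosen arc crosses $X'$ at most $2M_i$ times. As $2(6rM_i+1)^2<M_{i+1}$, Lemma~\ref{lem:few}(ii) gives a curve in $F$ avoiding all of them. The remaining arcs of $x_k\cap F$ are parallel to chosen ones or to $\partial F$, so this curve can be isotoped off $x_k$. That contradicts $|X,\G|\geq2$, and the claim follows.

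Let $p>0$ be least such that some segment of $x_p$ in $F$ crosses $s$ at least $M_4$ times. Then $2\leq p\leq m$. By the claim, some segment of $x_{p-1}$ in $F$ crosses $t$ at least $M_4$ times. Lemma~\ref{lem:home} gives $|X,x_m|\leq m-p+3$.

Now suppose that a segment $y\subset F$ of $x_q$ crosses $s$ at least $M_{i+1}$ times. No curve in $\C(X)$ avoids $x_{q-1}$. Hence $q\geq3$, and no segment of $x_{q-2}$ in $F$ crosses $y$ three times. By the claim applied to $s\cup y$, some segment of $x_{q-2}$ in $F$ crosses $s$ at least $M_i$ times. Using this four times, we find a segment of $x_{p-8}$ in $F$ crossing $s$ at least three times. So $|X,x_0|\leq p-6$ by Lemma~\ref{lem:home}. Since $\C(X)$ has diameter $\leq2$, we get $|x_0,x_m|\leq m-1$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:tools}
Let $X=s\cup t$ be a pair of level $j+1$ spanning $\G=(x_0,\ldots,x_m)$, where $0\leq j\leq22$. Suppose that $|X,\G|\geq2$, and let $0<k<m$.
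\begin{enumerate}[(i)]
\item The curve $x_k$ crosses $X$ more than $K_j^3$ times.
\item If a segment $y$ of $x_k$ crosses $X$ at most $K_j^3$ times, then $\C(X)$ contains a curve disjoint from $s\cup y$, and a curve disjoint from $y\cup t$.
\item If $|X,\G|\geq3$ and $k<m-1$, then $x_k$ and $x_{k+1}$ have segments with the same word of length $K_j^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K_{j+1}>2(K_j^3+1)^2$, Lemma~\ref{lem:few}(ii) shows that every curve crossing $X$ at most $K_j^3$ times is within $1$ of $\C(X)$. This gives (i). As $100\rho K_j^2\leq K_j^3$, it also excludes alternative (ii) of Lemma~\ref{lem:parallel} for $\ell=K_j^2$ when $|X,\G|\geq 3$, which gives (iii). By Lemma~\ref{lem:rank}, the rank of $X$ exceeds $K_j^4/18>4K_j^3+4$. So (ii) follows from Lemma~\ref{lem:avoid}.
\end{proof}

We can now sharpen Lemma~\ref{lem:home} twice.

\begin{lemma}
\label{lem:gain}
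Let $X=s\cup t$ span $\G=(x_0,\ldots,x_q)$.
\begin{enumerate}[(i)]
\item If $X$ has level $1$, then $|X,x_0|\leq q+1$.
\item If $X$ has level $2$ and $|X,\G|\geq3$, then $|X,x_0|\leq q-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $|X,\G|\geq2$, so that $q\geq3$. By Lemma~\ref{lem:tools}(i), some segment $y$ of $x_{q-2}$ crosses $X$ exactly five times. If it crosses $t$ at least three times, then $|X,x_{q-1}|\leq2$ by Lemma~\ref{lem:tools}(ii). Otherwise $|s\cup y,x_0|\leq q$ by Lemma~\ref{lem:home}, and Lemma~\ref{lem:tools}(ii) gives $|X,x_0|\leq q+1$.

(ii) Again $q\geq3$. A word of length $K_1^2$ of a segment of $x_{q-2}$ has at most two letters $t$, since otherwise Lemma~\ref{lem:tools}(ii) would give $|X,x_{q-1}|\leq2$. Such words exist by Lemma~\ref{lem:tools}(i), and $x_1$ avoids $s$, so $q\geq4$. By Lemma~\ref{lem:tools}(iii), one of these words also occurs on $x_{q-3}$. Hence some segment $y$ of $x_{q-3}$ crosses $s$ exactly $K_1$ times and $t$ at most twice. Part (i) gives $|s\cup y,x_0|\leq q-2$, and Lemma~\ref{lem:tools}(ii) gives $|X,x_0|\leq q-1$.
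\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $X=s\cup t$ and $\G=(x_0,\ldots,x_m)$, and suppose that $|X,\G|\geq4$. We will find disjoint pairs $L$ and $R$ of level $2$, each disjoint from a curve in $\C(X)$, that span $(x_0,\ldots,x_p)$ and $(x_p,\ldots,x_m)$ for some $p$. This suffices. Indeed, we then have $|L,\G|\geq3$ and $|R,\G|\geq3$, so Lemma~\ref{lem:gain}(ii) gives the contradiction
\[
|x_0,x_m|\leq(p-1)+1+(m-p-1)=m-1.
\]

Choose segments $t_2\subset t_3\subset\cdots\subset t_{23}=t$ such that $X_j=s\cup t_j$ has level $j$. Since $\C(X_j)\subset\C(X)$, we have $|X_j,\G|\geq4$. For $2\leq j\leq22$, let $p_j>0$ be the least index for which some segment of $x_{p_j}$ avoids $t_j$ and crosses $s$ at least $K_j$ times. The curve $x_1$ avoids $s$. The curve $x_{m-1}$ avoids $t$, so it crosses $s$ more than $K_{22}$ times by Lemma~\ref{lem:tools}(i). Therefore
\[
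2\leq p_2\leq p_3\leq\cdots\leq p_{22}\leq m-1.
\]
By minimality of $p_j$, no word of a segment of $x_{p_j-1}$ with respect to $X_{j+1}$ has $K_j$ consecutive letters $s$. Hence
\begin{equation}
\label{eq:letters}
\text{any such word of length $K_j^2$ has at least $K_j$ letters $t_{j+1}$.}
\end{equation}

We first show that $p_j=p_{j+2}$ for some $j$. Take a segment of $x_{p_2}$ avoiding $t_2$ and crossing $s$ exactly three times. Lemma~\ref{lem:home}, together with Lemma~\ref{lem:tools}(ii) for $X_2$, gives $|X,x_0|\leq p_2+3$. Next take a segment of $x_{p_{22}-1}$ crossing $X$ exactly $K_{22}^2$ times, which exists by Lemma~\ref{lem:tools}(i). It crosses $t$ at least three times by \eqref{eq:letters}, so the same two lemmas give $|X,x_m|\leq m-p_{22}+4$. Since $\C(X)$ has diameter $\leq2$, we obtain $p_{22}-p_2\leq9$. So one of the ten differences $p_{j+2}-p_j$ with $j=2,4,\ldots,20$ vanishes. Fix such a $j$, and put $p=p_j=p_{j+2}$.

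Apply Lemma~\ref{lem:tools}(iii) to $X_{j+1}$ and the curves $x_{p-1},x_p$. By \eqref{eq:letters}, some segment $z$ of $x_p$ crosses $t_{j+1}$ exactly $K_2$ times and crosses $X_{j+1}$ at most $K_j^2$ times. Since $p=p_{j+2}$, there is also a segment $y$ of $x_p$ that avoids $t_{j+2}$ and crosses $s$ exactly $K_{j+1}^2$ times. As $y$ avoids $t_{j+1}$ and crosses $s$ more often than $z$ does, it is disjoint from the part of $z$ between its first and last points on $t_{j+1}$. After trimming $z$, we may thus assume that $y\cap z=\emptyset$. Put $R=z\cup t_{j+1}$.

The pair $R$ cuts $s$ into at most $K_{j+1}+K_j^2+1\leq2K_{j+1}$ pieces. One of them crosses $y$ at least $K_{j+1}/2\geq K_2$ times. So there is a segment $s'\subset s$, disjoint from $R$, that crosses $y$ exactly $K_2$ times. Put $L=s'\cup y$. Then $L$ and $R$ are disjoint pairs of level $2$ spanning the two parts of $\G$. Finally, Lemma~\ref{lem:tools}(ii) applied to $X_{j+2}$ and $y$ gives a curve in $\C(X)$ disjoint from $L$. Applied to $X_{j+1}$ and $z$, it gives one disjoint from $R$.
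\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}(i)]
Consider a geodesic triangle with corners $a,b,d$. If one side has length $\leq2$, then a vertex on that side is a $1$--centre. Otherwise any two of $a,b,d$ cross at least $n$ times, by Remark~\ref{rem:fill}. Let $Y$ be given by Lemma~\ref{lem:centre} with $K=K_{23}$. Since $3K+1<n$, some curve $w$ is disjoint from $Y$.

For each side, $Y$ contains either an endpoint of that side or a pair of level $23$ spanning it. In the first case $w$ is within $1$ of the side. In the second it is within $4$, by Proposition~\ref{prop:main}. Hence $w$ is a $4$--centre.
\end{proof}

\end{document}
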